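\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bv}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bV}{\bm{V}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{A One-Limit Construction of Global Weak Solutions to a
Cahn--Hilliard--Navier--Stokes System with Chemotaxis and Singular Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of J.~He's theorem that the
Cahn--Hilliard--Navier--Stokes system with chemotaxis and a singular potential
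has global weak solutions in two and three dimensions, for any value of the
chemotaxis coefficient. The solution is the limit of one sequence of solutions
to ordinary differential equations. We cut off the singular nonlinearity at
height $k$ and keep the Neumann eigenfunctions whose frequency does not exceed
the Lipschitz constant of the cut-off. This choice bounds the singular term in
$L^2$ already at the Galerkin level, so neither a fixed point theorem nor a
second limit is needed. We also give a condensed proof of continuous dependence
and uniqueness in two dimensions.
\end{abstract}

\section{Introduction}

Phase-field models describe a binary mixture through an order parameter that
varies rapidly across a thin interfacial layer. The model studied here couples
such a mixture to an incompressible flow and to a dissolved nutrient. In a
smooth bounded domain $\Omega\subset\mathbb{R}^d$, $d=2,3$, and for
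$0<t<T$, it reads
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\bv+(\bv\cdot\nabla)\bv-\dv(2\eta(\vp)D\bv)+\nabla p
   =(\mu+\chi\sigma)\nabla\vp,\qquad \dv\bv=0,\\
&\partial_t\vp+\bv\cdot\nabla\vp=\Delta\mu-\alpha(\vp-c_0),\\
&\mu=A\varPsi'(\vp)-B\Delta\vp-\chi\sigma,\label{mu}\\
&\partial_t\sigma+\bv\cdot\nabla\sigma
   =\Delta(\sigma-\chi\vp)-\mathcal{C}h(\vp)\sigma+S,
\end{align}
\end{subequations}
with the boundary and initial conditions
\begin{equation}\label{bc}
\bv=\bm 0,\quad
\partial_{\bm n}\vp=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0
\ \text{ on }\partial\Omega,\qquad
(\bv,\vp,\sigma)|_{t=0}=(\bv_0,\vp_0,\sigma_0).
\end{equation}
The unknowns are the velocity $\bv$, the pressure $p$, the order parameter
$\vp$, the chemical potential $\mu$ and the nutrient $\sigma$, and $D\bv$ is the
symmetric part of $\nabla\bv$. The constant $\chi$ measures chemotaxis and
active transport. The main example of a potential is
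\[
\varPsi(r)=\frac{\theta}{2}\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]
+\frac{\theta_0}{2}(1-r^2),\qquad 0<\theta<\theta_0.
\]

The model comes from Lam and Wu \cite{LW}, who constructed weak solutions for
regular potentials when $A$ is large compared with $\chi^2$. They needed this
restriction because the physical energy contains the indefinite term
$\int_\Omega\chi\sigma(1-\vp)\,dx$. He \cite{He} removed it for singular
potentials, and proved uniqueness in two dimensions. The construction in
\cite{He} keeps $|\vp|\le1$ for the approximate solutions. For a given
finite-dimensional velocity, the $(\vp,\sigma)$-system is solved by a Galerkin
limit followed by a limit in a regularization of $\varPsi$. Two stability
estimates and Schauder's theorem then restore the coupling, and a third limit
removes the discretization of the velocity.

For related systems with singular potentials, the usual procedure has two
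levels. One regularizes $\varPsi$, solves the regularized problem by a Galerkin
limit, and removes the regularization by a second limit; see, for instance,
\cite{MT,CGSS,CS}, and \cite{GHW} for a semi-Galerkin version. There is a reason
for the two levels. The Galerkin equations see only the \emph{projection} of the
regularized nonlinearity, whereas one needs a bound on the nonlinearity itself.

Our aim is to prove the existence theorem of \cite{He}, in full, with a single
limit. The proof has three ingredients.
\begin{itemize}
\item[(1)] We cut off the monotone part $f$ of $A\varPsi'$ at height $k$,
obtaining a function $f_k$ with Lipschitz constant $L_k$, and we keep the Neumann
eigenvalues up to $L_k^2$. The part of $f_k(\vp)$ that the projection discards
then has $L^2$ norm at most $\|\nabla\vp\|$. The same choice bounds the
approximate initial energy, so the initial datum needs no preparation.
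\item[(2)] We use $w=-B\Delta\vp+f(\vp)$ as the unknown in place of $\mu$, and a
convex functional without cross term in place of the physical energy. The bound
$|\vp|\le1$ is then irrelevant to the estimates. It appears only in the limit,
from Fatou's lemma.
\item[(3)] One convexity inequality, \eqref{L1} below, controls both the mass
source and the mean value of $w$.
\end{itemize}

Several of the underlying ideas are known. Testing with $\mu+\chi\sigma$ and
with a large multiple of $\sigma$ is a device from the analysis of tumor models,
see Garcke and Lam \cite{GL}; a weighted energy also occurs in the appendix of
\cite{He}. Inequality \eqref{L1} is a form of the mean value argument of
\cite{KNP,MZ} and of the treatment of the mass source in \cite{GGM}. The $H^2$
and $W^{2,q}$ estimates use the test functions of \cite{Abels,GGW}. Relating a
regularization parameter to a discretization parameter is familiar in numerical
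analysis, see \cite{BB,GST}. We are not aware of an earlier use of the spectral
choice in (1) to dispense with the second limit. Our two-dimensional argument
follows the strategy of \cite{GMT,He} and only shortens its execution. No result
of these papers is used in the proofs.

Strong solutions and the propagation of regularity for systems of this type are
studied in \cite{HW1,HW2}. For the Cahn--Hilliard equation alone, Li \cite{Li}
avoids regularization by a change of unknown, on the two-dimensional torus and
for $H^2$ data separated from $\pm1$.

Section~\ref{s2} contains the notation and the statements. Existence is proved
in Section~\ref{s3}, and the two-dimensional result in Section~\ref{s4}.

\section{Main Results}\label{s2}

\subsection{Preliminaries}

We write $Q=\Omega\times(0,T)$, denote the norm and inner product of
$L^2(\Omega)$ by $\|\cdot\|$ and $(\cdot,\cdot)$, and the mean of $g$ by
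$\ov g$. Let $H^2_N=\{g\in H^2(\Omega):\partial_{\bm n}g=0\}$. The spaces $\bH$
and $\bV$ are the closures in $L^2$ and $H^1$ of the smooth, compactly
supported, solenoidal fields. For $\bz\in\bV$ and $g,\xi\in H^1$, integration by
parts gives $2\|D\bz\|^2=\|\nabla\bz\|^2$ and
$(\bz\cdot\nabla g,\xi)=-(g\bz,\nabla\xi)$.

Besides the Sobolev and Poincar\'e inequalities, the existence proof uses three
classical facts. The first is Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|g\|_{L^4}\le C\|g\|^{1-d/4}\|g\|_{H^1}^{d/4}.
\end{equation}
The second is linear elliptic regularity \cite[Chapter 2]{Gr}: if $g\in H^2_N$
and $\Delta g\in L^q$ with $2\le q<\infty$, then $g\in W^{2,q}$ and
\begin{equation}\label{ell}
\|g\|_{W^{2,q}}\le C_q\big(\|\Delta g\|_{L^q}+|\ov g|\big).
\end{equation}
The third is the Aubin--Lions lemma \cite[Corollary 4]{Si}: if
$B_0\subset B_1\subset B_2$ are Banach spaces and the first embedding is
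compact, then a sequence bounded in $L^2(0,T;B_0)$, with time derivatives
bounded in $L^1(0,T;B_2)$, is relatively compact in $L^2(0,T;B_1)$.

The following notation is needed only for the two-dimensional result. We equip
$H^1$ with the inner product $(\nabla z,\nabla\xi)+|\Omega|\,\ov z\,\ov\xi$. Let
$\cN:(H^1)'\to H^1$ be the Riesz map and
$\|g\|_*=\langle g,\cN g\rangle^{1/2}$ the dual norm. For $g\in L^2$ and
$\xi\in H^1$,
\begin{equation}\label{N}
(\nabla\xi,\nabla\cN g)=(\xi,g-\ov g),\qquad \|\cN g\|_{H^2}\le C\|g\|.
\end{equation}
Let $\bm S:\bV\to\bV'$ be the Stokes operator. If $\bv\in\bH$ and
$\bu=\bm S^{-1}\bv$, there is $\pi\in H^1$ with $\ov\pi=0$ such that
\cite[Chapter I]{Te}
\begin{equation}\label{stokes}
-\Delta\bu+\nabla\pi=\bv,\qquad \|\bu\|_{H^2}+\|\pi\|_{H^1}\le C\|\bv\|.
\end{equation}
We also use the trace inequality \cite[Chapter 1]{Gr} and, for $d=2$,
Trudinger's inequality \cite{Tr}:
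\begin{equation}\label{tr}
\|g\|_{L^2(\partial\Omega)}^2\le C\|g\|\,\|g\|_{H^1},\qquad
\|g\|_{L^r}\le C\sqrt r\,\|g\|_{H^1}\quad(2\le r<\infty).
\end{equation}

\subsection{Main results}

Our assumptions are the following.
\begin{itemize}
\item[(H1)] $\eta\in C^1(\mathbb R)$ and $0<\eta_*\le\eta\le\eta^*$.
\item[(H2)] $\varPsi(r)=\varPsi_0(r)-\frac{\theta_0}{2}r^2$, where
$\theta_0\in\mathbb R$, the function $\varPsi_0\in C[-1,1]\cap C^2(-1,1)$ is
convex, and $\varPsi_0'(r)\to\pm\infty$ as $r\to\pm1$.
\item[(H3)] $h\in C^1(\mathbb R)\cap L^\infty(\mathbb R)$ and $S\in L^2(Q)$.
\item[(H4)] $A,B>0$, $\ \mathcal C,\chi\in\mathbb R$, $\ \alpha\ge0$ and
$c_0\in(-1,1)$.
\end{itemize}

\begin{remark}
The hypotheses of \cite{He} imply these. That paper also requires $\eta'$ to be
bounded and $\varPsi_0''$ to be bounded below by a positive constant and
monotone near $\pm1$. We do not need these conditions.
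\end{remark}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{sys}--\eqref{bc} on $[0,T]$ is a quadruple
$(\bv,\vp,\mu,\sigma)$ with
\begin{align*}
&\bv\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)\cap W^{1,4/d}(0,T;\bV'),\\
&\vp\in L^\infty(0,T;H^1)\cap L^4(0,T;H^2_N)\cap L^2(0,T;W^{2,q})
   \cap H^1(0,T;(H^1)'),\\
&\mu\in L^2(0,T;H^1),\qquad |\vp|<1\ \text{ a.e. in }Q,\\
&\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap W^{1,4/d}(0,T;(H^1)'),
\end{align*}
for all $q\in[2,\infty)$ if $d=2$ and all $q\in[2,6]$ if $d=3$, such that
\eqref{mu} holds a.e.\ in $Q$, the initial conditions hold, and
\begin{align*}
&\langle\partial_t\bv,\bz\rangle+((\bv\cdot\nabla)\bv,\bz)
   +(2\eta(\vp)D\bv,D\bz)=((\mu+\chi\sigma)\nabla\vp,\bz),\\
&\langle\partial_t\vp,\xi\rangle+(\bv\cdot\nabla\vp,\xi)+(\nabla\mu,\nabla\xi)
   =-\alpha(\vp-c_0,\xi),\\
&\langle\partial_t\sigma,\xi\rangle+(\bv\cdot\nabla\sigma,\xi)
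   +(\nabla(\sigma-\chi\vp),\nabla\xi)=(S-\mathcal Ch(\vp)\sigma,\xi)
\end{align*}
for all $\bz\in\bV$, $\xi\in H^1$ and a.e.\ $t\in(0,T)$.
\end{definition}

The initial conditions are meaningful because this regularity makes
$(\bv,\vp,\sigma)$ weakly continuous in $\bH\times H^1\times L^2$. The two
statements below are Theorem~2.1 and Theorem~2.2 (with its corollary) of
\cite{He}.

\begin{theorem}[Existence]\label{main}
Let $d\in\{2,3\}$ and $T>0$, and assume {\rm(H1)--(H4)}. If $\bv_0\in\bH$,
$\sigma_0\in L^2$ and $\vp_0\in H^1$, with $\|\vp_0\|_{L^\infty}\le1$ and
$|\ov{\vp_0}|<1$, then \eqref{sys}--\eqref{bc} has a weak solution on $[0,T]$.
\end{theorem}

\begin{theorem}[Continuous dependence and uniqueness]\label{uniq}
Let $d=2$, and let $(\bv_i,\vp_i,\mu_i,\sigma_i)$, $i=1,2$, be weak solutions
with the same source $S$ and with data as in Theorem~\ref{main}. Put
\begin{align*}
W&=\tfrac12\|\nabla\bm S^{-1}(\bv_1-\bv_2)\|^2+\tfrac12\|\vp_1-\vp_2\|_*^2
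   +\tfrac12\|\sigma_1-\sigma_2\|_*^2+|\ov{\vp_1}-\ov{\vp_2}|,\\
Z&=1+\|\vp_1\|_{H^2}^4+\|\sigma_2\|_{H^1}^2
   +\sum_{i=1}^2\big(\|\nabla\bv_i\|^2+\|\vp_i\|_{W^{2,3}}^2
   +\|\varPsi'(\vp_i)\|_{L^1}\big).
\end{align*}
Then $Z\in L^1(0,T)$ and, with a constant $C$ depending only on the data of the
two problems,
\begin{equation}\label{cd}
W(t)\le C\Big(\frac{W(0)}{C}\Big)^{\exp(-C\int_0^tZ\,ds)},\qquad 0\le t\le T.
\end{equation}
In particular, the weak solution is unique.
\end{theorem}

\section{Existence of Global Weak Solutions}\label{s3}

We first separate the convex part of the potential. Set
\[
F(r)=A\big[\varPsi_0(r)-\varPsi_0(0)-\varPsi_0'(0)r\big],\qquad f=F',\qquad
F^*=\max_{[-1,1]}F,\qquad\kappa=A\theta_0,
\]
and replace $\mu$ by $w=\mu+\chi\sigma+\kappa\vp-A\varPsi_0'(0)$. Then
\eqref{mu} becomes
\begin{equation}\label{w}
w=-B\Delta\vp+f(\vp).
\end{equation}
Since $(w-\mu-\chi\sigma)\nabla\vp$ is a gradient, the identities in
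Definition~\ref{def} are equivalent to
\begin{subequations}\label{wk}
\begin{align}
\langle\partial_t\bv,\bz\rangle
 &=(\bv\otimes\bv-2\eta(\vp)D\bv,\nabla\bz)+(w\nabla\vp,\bz),\label{wk1}\\
\langle\partial_t\vp,\xi\rangle
 &=-(\nabla(w-\kappa\vp-\chi\sigma),\nabla\xi)
   -(\bv\cdot\nabla\vp+\alpha(\vp-c_0),\xi),\label{wk2}\\
\langle\partial_t\sigma,\xi\rangle
 &=(\sigma\bv-\nabla(\sigma-\chi\vp),\nabla\xi)
   +(S-\mathcal Ch(\vp)\sigma,\xi).\label{wk3}
\end{align}
\end{subequations}

\subsection{Galerkin scheme}

Extend $f$ by $+\infty$ on $[1,\infty)$ and by $-\infty$ on $(-\infty,-1]$. For
$k=1,2,\dots$ define
\[
f_k=\max\{-k,\min\{f,k\}\},\qquad F_k(r)=\int_0^rf_k(s)\,ds.
\]
The function $f_k$ is nondecreasing. It is Lipschitz because $\{|f|\le k\}$ is
a compact subinterval of $(-1,1)$. Its Lipschitz constant $L_k$ is
nondecreasing in $k$, and $L_k\ge f_k(1)-f_k(0)=k$. The function $F_k$ is
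convex, nonnegative and $k$-Lipschitz, and $F_k\le F\le F^*$ on $[-1,1]$.

Let $X_k$ be the span of the eigenfunctions of the Neumann operator $-\Delta$
\emph{with eigenvalue at most $L_k^2$}, and let $P_k$ be the $L^2$-orthogonal
projection onto $X_k$. This space contains the constants and is invariant under
$\Delta$. Expanding in eigenfunctions, we have
\begin{equation}\label{gap}
L_k\|g-P_kg\|\le\|\nabla g\|\qquad\text{for all }g\in H^1.
\end{equation}
Let $\bm P_k$ be the $L^2$-orthogonal projection onto the span $\bm X_k$ of the
first $k$ Stokes eigenfunctions. All these eigenfunctions are smooth on
$\ov\Omega$. The projections $P_k$ and $\bm P_k$ are also orthogonal in $H^1$
and $\bV$, respectively, and converge strongly to the identity there.

We look for $(\bv_k,\vp_k,\sigma_k)(t)\in\bm X_k\times X_k\times X_k$ with
initial value $(\bm P_k\bv_0,P_k\vp_0,P_k\sigma_0)$ that satisfies \eqref{wk}
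for all $\bz\in\bm X_k$ and $\xi\in X_k$, with $w$ replaced by
\begin{equation}\label{wkdef}
w_k=-B\Delta\vp_k+P_kf_k(\vp_k)\in X_k.
\end{equation}
This is a system of ordinary differential equations $y'=G(y)+b(t)$, with $G$
locally Lipschitz and $b\in L^2(0,T)$. It has an absolutely continuous solution,
which continues for as long as it stays bounded.

The next lemma contains all the information we need from \eqref{wkdef}.

\begin{lemma}\label{key}
If $\vp_k\in X_k$ and $w_k$ is given by \eqref{wkdef}, then
\begin{align}
(w_k,s-\vp_k)&\le F^*|\Omega|\qquad\text{for every constant }s\in[-1,1],
   \label{L1}\\
B\|\Delta\vp_k\|^2&\le\|\nabla w_k\|\,\|\nabla\vp_k\|,\label{L2}\\
\|f_k(\vp_k)\|&\le\|w_k\|+\|\nabla\vp_k\|.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
Write $g=f_k(\vp_k)$. Since $s-\vp_k\in X_k$ and $F_k$ is convex,
\[
(w_k,s-\vp_k)=-B\|\nabla\vp_k\|^2+(g,s-\vp_k)
\le\int_\Omega\big(F_k(s)-F_k(\vp_k)\big)\,dx\le F^*|\Omega|.
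\]
Since $\Delta\vp_k\in X_k$ and $f_k$ is nondecreasing,
$(P_kg,-\Delta\vp_k)=(\nabla g,\nabla\vp_k)\ge0$. Hence testing \eqref{wkdef}
with $-\Delta\vp_k$ gives \eqref{L2}, and testing it with $P_kg$ gives
$\|P_kg\|\le\|w_k\|$. Finally, by \eqref{gap},
\[
\|g-P_kg\|\le L_k^{-1}\|\nabla g\|\le\|\nabla\vp_k\|.
\]
The last two bounds yield \eqref{L3}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Uniform estimates}

Below, $C$ depends on the data and on $T$, but not on $k$.

\medskip\noindent\textbf{First estimate.}
The choice $\xi=1$ in \eqref{wk2} gives
$\ov{\vp_k}(t)=c_0+e^{-\alpha t}(\ov{\vp_0}-c_0)$. Thus
\begin{equation}\label{mean}
|\ov{\vp_k}(t)|\le1-\delta,\qquad
\delta:=1-\max\{|\ov{\vp_0}|,|c_0|\}>0.
\end{equation}

\medskip\noindent\textbf{Second estimate.}
Let $K=1+\chi^2$ and
\[
E_k=\frac12\|\bv_k\|^2+\frac B2\|\nabla\vp_k\|^2+\int_\Omega F_k(\vp_k)\,dx
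+\frac K2\|\sigma_k\|^2.
\]
The initial values $E_k(0)$ are bounded, because \eqref{gap} and $k\le L_k$ give
\[
\int_\Omega F_k(P_k\vp_0)\,dx
\le\int_\Omega F_k(\vp_0)\,dx+k\|P_k\vp_0-\vp_0\|_{L^1}
\le F^*|\Omega|+|\Omega|^{1/2}\|\nabla\vp_0\|.
\]
Test \eqref{wk1}, \eqref{wk2}, \eqref{wk3} with $\bv_k$, $w_k$, $K\sigma_k$,
respectively, and add. The capillary force cancels the transport term of
$\vp_k$, and the other two transport terms vanish. Since
$\partial_t\vp_k\in X_k$, we obtain
\begin{align*}
&E_k'+\int_\Omega2\eta(\vp_k)|D\bv_k|^2\,dx+\|\nabla w_k\|^2
   +K\|\nabla\sigma_k\|^2\\
&\quad=\chi(\nabla\sigma_k,\nabla w_k)
 +(\nabla\vp_k,\kappa\nabla w_k+K\chi\nabla\sigma_k)
 +\alpha(w_k,c_0-\vp_k)+K(S-\mathcal Ch(\vp_k)\sigma_k,\sigma_k).
\end{align*}
By Young's inequality, the first two terms on the right add up to at most
\[
\Big(\tfrac12\|\nabla w_k\|^2+\tfrac{\chi^2}2\|\nabla\sigma_k\|^2\Big)
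+\Big(\tfrac14\|\nabla w_k\|^2+\tfrac12\|\nabla\sigma_k\|^2
+C\|\nabla\vp_k\|^2\Big).
\]
The third is at most $\alpha F^*|\Omega|$, by \eqref{L1} with $s=c_0$, and the
fourth is at most $C(\|\sigma_k\|^2+\|S\|^2)$. Therefore
\[
E_k'+\eta_*\|\nabla\bv_k\|^2+\tfrac14\|\nabla w_k\|^2
+\tfrac12\|\nabla\sigma_k\|^2\le C\big(E_k+1+\|S\|^2\big).
\]
By Gronwall's lemma and \eqref{mean}, the approximate solution exists on
$[0,T]$ and
\begin{equation}\label{E1}
\sup_{[0,T]}\big(\|\bv_k\|+\|\vp_k\|_{H^1}+\|\sigma_k\|\big)
+\int_0^T\big(\|\nabla\bv_k\|^2+\|\nabla w_k\|^2+\|\nabla\sigma_k\|^2\big)\,dt
\le C.
\end{equation}

\medskip\noindent\textbf{Third estimate.}
Apply \eqref{L1} with $s=\operatorname{sign}\ov{w_k}$. By \eqref{mean},
Poincar\'e's inequality and \eqref{E1},
\[
\delta|\Omega|\,|\ov{w_k}|\le(\ov{w_k},s-\vp_k)
=(w_k,s-\vp_k)+(w_k-\ov{w_k},\vp_k)\le C(1+\|\nabla w_k\|).
\]
This bounds $w_k$ in $L^2(0,T;H^1)$. Adding \eqref{L2}, \eqref{ell} and
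\eqref{L3}, we get
\begin{equation}\label{E2}
\|w_k\|_{L^2(0,T;H^1)}+\|\vp_k\|_{L^4(0,T;H^2)}+\|f_k(\vp_k)\|_{L^2(Q)}\le C.
\end{equation}

\medskip\noindent\textbf{Fourth estimate.}
For $\bz\in\bV$ and $\xi\in H^1$, test \eqref{wk} with $\bm P_k\bz$ and
$P_k\xi$. The embedding $H^1\subset L^4$ and \eqref{E1} give
\begin{align*}
\|\partial_t\bv_k\|_{\bV'}
 &\le C\big(\|\bv_k\|_{L^4}^2+\|\nabla\bv_k\|+\|w_k\|_{H^1}\big),\\
\|\partial_t\vp_k\|_{(H^1)'}
 &\le C\big(1+\|\nabla\bv_k\|+\|\nabla w_k\|+\|\nabla\sigma_k\|\big),\\
\|\partial_t\sigma_k\|_{(H^1)'}
 &\le C\big(1+\|\bv_k\|_{L^4}\|\sigma_k\|_{L^4}+\|\nabla\sigma_k\|+\|S\|\big).
\end{align*}
By \eqref{lady} and \eqref{E1}, $\bv_k$ and $\sigma_k$ are bounded in
$L^{8/d}(0,T;L^4)$. Hence
\begin{equation}\label{E3}
\|\partial_t\bv_k\|_{L^{4/d}(0,T;\bV')}+\|\partial_t\vp_k\|_{L^2(0,T;(H^1)')}
+\|\partial_t\sigma_k\|_{L^{4/d}(0,T;(H^1)')}\le C.
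\end{equation}

\subsubsection{Passage to the limit as $k\to\infty$}

Along a subsequence, $(\bv_k,\vp_k,w_k,\sigma_k)$ converges weakly or
weakly-$*$ to some $(\bv,\vp,w,\sigma)$ in the spaces given by
\eqref{E1}--\eqref{E3}. By the Aubin--Lions lemma, we may also assume that
$\bv_k$, $\sigma_k$, $\vp_k$ and $\nabla\vp_k$ converge strongly in $L^2(Q)$,
and that $\vp_k\to\vp$ a.e. Then $\eta(\vp_k)\to\eta(\vp)$ and
$h(\vp_k)\to h(\vp)$ in $L^2(Q)$, by dominated convergence.

\medskip\noindent\textbf{The evolution equations.}
Fix $j$, $\bz\in\bm X_j$ and $\xi\in X_j$, and integrate \eqref{wk} against a
smooth function of time. Each nonlinear term is the integral of a fixed bounded
function times two sequences, one converging strongly and the other weakly in
$L^2(Q)$. So we may let $k\to\infty$. By density, \eqref{wk} holds for all
$\bz\in\bV$, $\xi\in H^1$ and a.e.\ $t$. The initial conditions pass to the
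limit because evaluation at $t=0$ is a bounded linear map on
$W^{1,4/d}(0,T;\bV')$ and on $W^{1,4/d}(0,T;(H^1)')$.

\medskip\noindent\textbf{The singular term.}
Consider a point of $Q$ at which $\vp_k\to\vp$. If $|\vp|<1$ there, then
$f_k(\vp_k)=f(\vp_k)$ for large $k$, so $f_k(\vp_k)\to f(\vp)$. If $|\vp|\ge1$,
then
\[
\liminf_{k\to\infty}|f_k(\vp_k)|\ge\lim_{k\to\infty}|f_j(\vp_k)|=j
\qquad\text{for every }j.
\]
By Fatou's lemma and \eqref{E2}, the second case occurs only on a null set.
Thus $|\vp|<1$ and $f_k(\vp_k)\to f(\vp)$ a.e.\ in $Q$. As the sequence is
bounded in $L^2(Q)$, it also converges weakly there. Testing \eqref{wkdef} with
$\xi\in X_j$, letting $k\to\infty$ and using density, we obtain \eqref{w} a.e.\
in $Q$.

\medskip\noindent\textbf{The $W^{2,q}$ bound.}
Let $q$ be as in Definition~\ref{def}, so that $H^1\subset L^q$. For a.e.\ $t$,
test \eqref{w} with $g=|f_j(\vp)|^{q-2}f_j(\vp)$. This is a nondecreasing
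Lipschitz function of $\vp$, so $(-\Delta\vp,g)\ge0$ and
\[
\|f_j(\vp)\|_{L^q}^q\le(f(\vp),g)\le(w,g)
\le\|w\|_{L^q}\|f_j(\vp)\|_{L^q}^{q-1}.
\]
Letting $j\to\infty$ gives $\|f(\vp)\|_{L^q}\le\|w\|_{L^q}$, whence
$B\|\Delta\vp\|_{L^q}\le2\|w\|_{L^q}$. By \eqref{ell},
$\vp\in L^2(0,T;W^{2,q})$.

Finally, $\mu=w-\chi\sigma-\kappa\vp+A\varPsi_0'(0)$ belongs to $L^2(0,T;H^1)$.
Hence $(\bv,\vp,\mu,\sigma)$ is a weak solution, and Theorem~\ref{main} is
proved.\hfill$\blacksquare$

\section{Uniqueness of Weak Solutions in Dimension Two}\label{s4}

As in \cite{GMT,He}, we estimate the difference of two solutions in dual norms.
One application of H\"older's inequality handles all but two of the terms. In
place of the logarithmic product inequality used in those papers, we optimize
an exponent, as Yudovich did \cite{Yu}.

\medskip\noindent\textbf{Proof of Theorem \ref{uniq}.}
By \eqref{mu}, $\varPsi'(\vp_i)\in L^2(Q)$, so $Z\in L^1(0,T)$. For now,
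constants may depend on
$\sup_t(\|\bv_i\|+\|\vp_i\|_{H^1}+\|\sigma_i\|)$. Let $\bv,\vp,w,\sigma$ denote
the differences of the two solutions, let $(\bu,\pi)$ solve \eqref{stokes}, and
put
\[
\nu=\eta(\vp_1),\qquad Y=\|\bv\|^2+\|\vp\|_{H^1}^2+\|\sigma\|^2.
\]
Both $W$ and $Y$ are bounded on $[0,T]$, and $W$ is absolutely continuous.

\medskip\noindent\textbf{Step 1. The differential inequality.}
The field $f(\vp_i)\nabla\vp_i$ is the limit in $L^{4/3}$ of the gradients
$\nabla F_j(\vp_i)$. Hence \eqref{w} gives
$(w_i\nabla\vp_i,\bz)=B(\nabla\vp_i\otimes\nabla\vp_i,\nabla\bz)$ for
$\bz\in\bV$. Test the differences of the equations \eqref{wk} with $\bu$,
$\cN\vp$ and $\cN\sigma$, and use \eqref{N}. Two of the resulting terms need
rewriting. Integrating by parts and inserting $-\Delta\bu=\bv-\nabla\pi$, we
find
\[
(2\nu D\bv,\nabla\bu)=-(\bv,\dv(2\nu D\bu))
=(\nu\bv,\bv)+(\bv\cdot\nabla\nu,\pi)-2(\bv,D\bu\,\nabla\nu).
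\]
The monotonicity of $f$ gives
\[
(w,\vp-\ov\vp)\ge B\|\nabla\vp\|^2-|\ov\vp|\,\|f(\vp_1)-f(\vp_2)\|_{L^1}
\ge B\|\nabla\vp\|^2-CZW.
\]
Moreover, $|\ov\vp(t)|=e^{-\alpha t}|\ov\vp(0)|$ is nonincreasing, and
$\eta_*\|\bv\|^2+B\|\nabla\vp\|^2+\|\sigma-\ov\sigma\|^2\ge cY-CW$ for some
$c>0$. Adding the three identities and dropping the term
$-\alpha\|\vp\|_*^2$, we obtain
\begin{equation}\label{diff}
W'+cY\le CZW+I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=(\bv_1\otimes\bv+\bv\otimes\bv_2+B\nabla\vp_1\otimes\nabla\vp
     +B\nabla\vp\otimes\nabla\vp_2,\nabla\bu)+2(\bv,D\bu\,\nabla\nu)\\
&\quad+(\vp\bv_1+\vp_2\bv,\nabla\cN\vp)
     +(\sigma\bv_1+\sigma_2\bv,\nabla\cN\sigma)\\
&\quad-\mathcal C\big(h(\vp_1)\sigma+(h(\vp_1)-h(\vp_2))\sigma_2,\cN\sigma\big),\\
I_2&=(\kappa\vp+\chi\sigma,\vp-\ov\vp)+\chi(\vp,\sigma-\ov\sigma),\\
I_3&=-(\bv\cdot\nabla\nu,\pi),\qquad
I_4=-\big(2(\eta(\vp_1)-\eta(\vp_2))D\bv_2,\nabla\bu\big).
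\end{align*}

\medskip\noindent\textbf{Step 2. Estimates of the remainder.}
Recall that $\eta$ and $h$ are Lipschitz on $[-1,1]$. By \eqref{lady},
\eqref{N} and \eqref{stokes}, each term of $I_1$ is a product of three factors:
\begin{itemize}
\item one of $\bv_i$, $\nabla\vp_i$, $\nabla\nu$, $\vp_2$, $\sigma_2$,
$h(\vp_1)$, with $L^4$ norm at most $CZ^{1/4}$;
\item one of $\bv$, $\vp$, $\nabla\vp$, $\sigma$, $h(\vp_1)-h(\vp_2)$, with
$L^2$ norm at most $CY^{1/2}$;
\item one of $\nabla\bu$, $D\bu$, $\nabla\cN\vp$, $\nabla\cN\sigma$,
$\cN\sigma$, with $L^4$ norm at most $C(WY)^{1/4}$.
\end{itemize}
Also $|I_2|\le CY^{1/2}\|\vp\|$ and $\|\vp\|^2\le C\|\vp\|_*\|\vp\|_{H^1}$.
Therefore
\[
|I_1|+|I_2|\le C(ZW)^{1/4}Y^{3/4}.
\]

For $I_3$ we reprove the pressure estimate of \cite{GMT}. Let $z=\cN\pi$. Since
$(\bv,\nabla z)=0$, it follows from \eqref{N}--\eqref{tr} that
\begin{align*}
\|\pi\|^2=(\nabla\pi,\nabla z)=(\Delta\bu,\nabla z)
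&=\int_{\partial\Omega}\partial_{\bm n}\bu\cdot\nabla z-(\nabla\bu,\nabla^2z)\\
&\le C\|\nabla\bu\|^{1/2}\|\bu\|_{H^2}^{1/2}\|z\|_{H^2}
\le C(WY)^{1/4}\|\pi\|.
\end{align*}
Then \eqref{lady} gives $\|\pi\|_{L^4}\le CW^{1/8}Y^{3/8}$ and
$\|\nabla\nu\|_{L^4}\le C\|\vp_1\|_{H^2}^{1/2}\le CZ^{1/8}$. Thus
\[
|I_3|\le C(ZW)^{1/8}Y^{7/8}.
\]

For $I_4$, let $r\ge4$. We use H\"older's inequality, \eqref{tr}, and the bound
$\|\nabla\bu\|_{L^4}\le CW^{1/4}$, which holds because $Y$ is bounded. With $C$
independent of $r$,
\[
|I_4|\le C\|\nabla\bv_2\|\,\|\vp\|_{L^r}\|\nabla\bu\|^{1-4/r}
\|\nabla\bu\|_{L^4}^{4/r}\le C\big(rZW^{1-2/r}\big)^{1/2}Y^{1/2}.
\]
By Young's inequality, \eqref{diff} now gives, for a.e.\ $t$ and all $r\ge4$,
\begin{equation}\label{osg}
W'\le CZ\big(W+rW^{1-2/r}\big).
\end{equation}

\medskip\noindent\textbf{Step 3. Conclusion.}
Take $M\ge e^4(1+\sup W)$ and $\varepsilon\in(0,1)$, and choose
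\[
r=r(t)=\ln\frac{M}{W(t)+\varepsilon}\ge4.
\]
Then $W^{1-2/r}\le e^2(W+\varepsilon)$, so \eqref{osg} implies $r'\ge-C_1Zr$
with $C_1$ independent of $M$ and $\varepsilon$. Hence
$r(t)\ge r(0)\exp(-C_1\int_0^tZ\,ds)$. Both $M$ and $C_1$ may be enlarged, so we
take them equal. Letting $\varepsilon\to0$ yields \eqref{cd}.

In particular, weak solutions are unique. Each of the two solutions is therefore
the one constructed in Section~\ref{s3}, and \eqref{E1} shows that the constant
in \eqref{cd} depends only on the data.\hfill$\blacksquare$

\end{document}
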